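\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Multiple Slit Mappings and the Sharp Range of the Charzy\'nski--Tammi Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among univalent functions bounded by $M$, the $n$-th coefficient is maximized by the mapping with $n-1$ symmetric radial slits as long as $M$ stays below a threshold $M_n$. That $M_n>1$ was conjectured by Charzy\'nski and Tammi and proved by Siewierski and by Schiffer and Tammi. We show that $n\log M_n$ converges to a constant $\tau_*$ with $0<\tau_*<2.85$. For $M$ close to $1$ this solves the coefficient problem for the first $(\tau_*-o(1))/\log M$ coefficients, and the symmetric mappings are not extremal beyond $(\tau_*+o(1))/\log M$. We also show that the coefficient problem has a concave scaling limit when $n\log M$ is fixed. This limit characterizes $\tau_*$.
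\end{abstract}

\section{Introduction and results}

This paper asks how long the simplest solution of the Loewner equation for multiple slits remains optimal for the coefficient problem. If $m$ disjoint slits grow into the unit disk $\D$, the normalized mappings $g_t$ of the slit domains onto $\D$ satisfy almost everywhere
\begin{equation}\label{eq:loewner}
 \dot g_t=g_t\sum_{l=1}^m\lambda_l(t)\,\frac{\xi_l(t)+g_t}{\xi_l(t)-g_t},
\end{equation}
see B\"ohm and Lauf \cite{BL}. Take the weights $\lambda_l\equiv 1/m$ and let the driving terms $\xi_l$ be the $m$-th roots of unity. Then $P_{m,t}:=g_t^{-1}$ maps $\D$ onto $\D$ minus $m$ symmetric radial slits, and
\[
 \frac{P_{m,t}(z)^m}{(1+P_{m,t}(z)^m)^2}=e^{-mt}\frac{z^m}{(1+z^m)^2},\qquad
 e^tP_{m,t}(z)=z-\frac2m(1-e^{-mt})z^{m+1}+\cdots .
\]

Denote by $S(M)$ the class of univalent functions $F(z)=z+a_2z^2+\cdots$ in $\D$ with $|F|<M$. The function $MP_{n-1,\log M}$ maximizes $|a_n|$ in this class if and only if the \emph{Charzy\'nski--Tammi inequality}
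\begin{equation}\label{eq:CT}
 |a_n|\le\frac{2}{n-1}\Big(1-\frac1{M^{n-1}}\Big)\qquad\text{for all }F\in S(M)
\end{equation}
holds. There is a threshold $M_n\in[1,\infty]$ such that \eqref{eq:CT} is true for $M<M_n$ and false for $M>M_n$. For $1<M<M_n$, equality occurs only for the rotations of $MP_{n-1,\log M}$ (see Proposition \ref{pro:threshold}). Our first theorem bounds the threshold from below, uniformly in $n$.

\begin{theorem}\label{thm:1}
There is an absolute constant $\tau_0>0$ such that $(n-1)\log M_n\ge\tau_0$ for all $n\ge2$.
\end{theorem}

The second theorem describes the whole coefficient problem on this scale. Write $\log(F(z)/z)=2\sum\gamma_mz^m$, and for $\tau\ge0$ and $m=n-1$ set
\[
 W_n(\tau):=\frac m2\max_{S(e^{\tau/m})}|a_n|,\qquad
 V_m(\tau):=m\max_{S(e^{\tau/m})}|\gamma_m|,\qquad
 V(\tau):=\sup_{m\ge1}V_m(\tau).
\]
In this notation \eqref{eq:CT} reads $W_n(\tau)=1-e^{-\tau}$.

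\begin{theorem}\label{thm:2}
The function $V$ is continuous and concave on $[0,\infty)$, and
\[
 \lim_{n\to\infty}W_n(\tau)=\lim_{m\to\infty}V_m(\tau)=V(\tau)\qquad(\tau\ge0).
\]
There is a number $\tau_*$ with $0<\tau_*<2.85$ such that $V(\tau)=1-e^{-\tau}$ for $\tau\le\tau_*$ and $V(\tau)>1-e^{-\tau}$ for $\tau>\tau_*$.
\end{theorem}

For $\tau<\tau_*$, Theorem \ref{thm:2} gives \eqref{eq:CT} only up to a factor $1+o(1)$. Our main result removes this factor.

\begin{theorem}\label{thm:3}
We have $\displaystyle\lim_{n\to\infty}n\log M_n=\tau_*$.
\end{theorem}

Fixing $M$ instead of $n$, we can restate Theorems \ref{thm:1} and \ref{thm:3} as follows.

\begin{corollary}
Let $\epsilon>0$ and let $M>1$ be sufficiently close to $1$. Then the sharp inequality \eqref{eq:CT} holds for all $n\le(\tau_*-\epsilon)/\log M$ and fails for all $n\ge(\tau_*+\epsilon)/\log M$.
\end{corollary}

Since $V_m\le V$, the logarithmic coefficients obey a statement with no error term.

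\begin{corollary}
If $F\in S(M)$, $m\ge1$ and $m\log M\le\tau_*$, then $|\gamma_m|\le(1-M^{-m})/m$. The bound is sharp, and $\tau_*$ cannot be replaced by a larger constant.
\end{corollary}

Section \ref{sec:tools} contains a weighted area theorem and the facts about extremal functions that we need. In Section \ref{sec:1} we show that extremal functions have short slits and that short slits imply \eqref{eq:CT}. Section \ref{sec:2} obtains the scaling limit by placing different periodic patterns on different arcs of the circle. In Section \ref{sec:3} a differential inequality for $W_n$ leads to Theorem \ref{thm:3}. A Fourier estimate is deferred to the appendix.

\begin{remark}
Pick's bound for $a_2$ gives $M_2=\infty$, and the bound for $a_3$ due to Schaeffer and Spencer and to Tammi gives $M_3=e$; see the survey \cite{BCDV}. The fourth coefficient is treated in \cite{ST65}. The conjecture of Charzy\'nski and Tammi that $M_n>1$ for each $n$ was proved by Siewierski \cite{Si} and by Schiffer and Tammi \cite{ST68}. It was later also treated by optimal control of the Loewner equation, the method of Prokhorov \cite{Pr}; see \cite{BCDV}. In these works $n$ is fixed and $M\to1$. We know of no earlier lower bound of order $1/n$ for $\log M_n$. For odd $n$, root transforms of functions of Fekete--Szeg\H o type give $\log M_n\le4/(n+1)$. This bound is exact for $n=3$, but by Theorems \ref{thm:2} and \ref{thm:3} it is not asymptotically exact.

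Several of our tools are classical. Lemma \ref{lem:area}(a) is a form of the Grunsky--Nehari inequalities \cite{Ne,ST69}, and its use in Lemma \ref{lem:local} follows the method of Schiffer and Tammi. The two-slit example in Section \ref{sec:2} is that of Fekete and Szeg\H o \cite{FS}, stopped at a finite time. Root transforms of high order have long been used to produce large coefficients; see \cite{CJ}.
\end{remark}

\begin{remark}
We do not determine the numerical value of $\tau_*$. The constant $\tau_0$ comes from a compactness argument and is not explicit. Our upper bound for $\tau_*$ uses only $V_2$. Is $\tau_*$ the point where the least concave majorant of $V_2$ leaves $1-e^{-\tau}$?
\end{remark}

\section{Some basic tools}\label{sec:tools}

Let $\B(T)$ be the class of univalent $f:\D\to\D$ with $f(0)=0$ and $f'(0)=e^{-T}$, so that $S(e^T)=e^T\B(T)$. Throughout,
\[
 m=n-1,\qquad k=m/2,\qquad \tau=mT,
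\]
\[
 f(z)=e^{-T}\sum_{j\ge1}a_jz^j=ze^{-h(z)},\qquad h(z)=T+\sum_{j\ge1}h_jz^j .
\]
Thus $a_1=1$, $W_n(\tau)=k\max|a_n|$ and $V_m(\tau)=k\max|h_m|$. We set
\[
 D_n(\tau):=W_n(\tau)-(1-e^{-\tau}).
\]
The symbol $[z^j]$ extracts a coefficient. The letters $c,C$ denote positive absolute constants, which may change from line to line.

For $T>0$ we have $\Re h>0$, and for $j\ge1$
\begin{equation}\label{eq:basic}
 |h_j|\le2T,\quad |a_{j+1}|\le2\sinh T,\quad
 \sum_{l\ge1}l|h_l|^2\le2T,\quad \sum_{l\ge2}l|a_l|^2\le e^{2T}-1 .
\end{equation}
The first two are the inequalities of Carath\'eodory for $h$ and of Wiener for $f(z)/z$. The last two are area inequalities, for the metrics $|\dd w|/|w|$ on $\D\setminus f(r\D)$ with $r\to1$, and $|\dd w|$ on $f(\D)$.

We use \eqref{eq:loewner} in the time-reversed form
\begin{equation}\label{eq:reverse}
 \dot f_t=-f_t\sum_l\lambda_l\,\frac{\xi_l(t)+f_t}{\xi_l(t)-f_t},\qquad \lambda_l\ge0,\quad\sum_l\lambda_l=1 .
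\end{equation}
If $f_0\in\B(T)$, then $f_t\in\B(T+t)$; see \cite[Chapter 6]{Po}.

\medskip
We call $f\in\B(T)$, $T>0$, \emph{extremal} if $-ka_n=W_n(\tau)$. Every maximizer of $|a_n|$ has an extremal rotation. For extremal $f$ define
\[
 X(w):=\sum_{j=1}^mX_jw^{-j},\quad X_j:=e^T[z^n]f^{j+1},\qquad
 Y(z):=\sum_{j=1}^mja_jz^{j-n},
\]
and, with $\lambda:=\max_{\partial\D}\Re X$,
\[
 Q(w):=2\lambda-X(w)-\overline{X(1/\bar w)},\qquad
 R(z):=2\lambda-ma_n-Y(z)-\overline{Y(1/\bar z)} .
\]
We rely on the following two published results. The first is the Schiffer differential equation for bounded functions.

\begin{thmA}[Charzy\'nski \cite{Ch}; see also \cite{ChJ,Ro}]
An extremal $f$ satisfies $(zf'/f)^2Q(f)=R$, and $Q,R\ge0$ on $\partial\D$. The domain $f(\D)$ is $\D$ minus finitely many analytic arcs, along which $Q(w)\,\dd w^2/w^2\le0$.
\end{thmA}

\begin{thmB}[Littlewood--Paley, Spencer; see {\cite[Chapter 3]{Ha}}]
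If $F$ is univalent in $\D$ and $|F(z)|\le A(1-|z|)^{-3/4}$, then $|[z^n]F|\le CAn^{-1/4}$ for $n\ge1$.
\end{thmB}

Note that $X_m=e^{-\tau}$. Averaging $X$ over the $m$-th roots of unity shows that
\[
 \eta:=\lambda-e^{-\tau}\ge0 .
\]
For $\xi\in\partial\D$ let $\nu_\xi$ be the Aleksandrov--Clark measure of $f$, that is, the probability measure on $\partial\D$ with
\[
 F_\xi(z):=\frac{\xi+f(z)}{\xi-f(z)}=\int\frac{\zeta+z}{\zeta-z}\,\dd\nu_\xi(\zeta).
\]
Comparing the coefficients of $z^n$ gives
\begin{equation}\label{eq:clark}
 X(\xi)+a_n=e^T\int\xi\zeta^{-n}\,\dd\nu_\xi(\zeta).
\end{equation}
In particular, $|X|\le C$ on $\partial\D$ whenever $\tau\le3$.

\begin{proposition}\label{pro:extremal}
The function $D_n$ is nondecreasing and $D_n(0)=0$. Let $f$ be extremal and put $\chi:=\eta+D_n(\tau)$.
\begin{itemize}
\item[(a)] The lower right derivative of $D_n$ at $\tau$ is at least $\eta$.
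\item[(b)] For $0<l<m$ we have $(l+1)|a_{l+1}|\le r_l+2\chi$, where $\sum r_l^2\le8(1+\chi)\chi$.
\item[(c)] If $\tau\le3$, then $\chi\le C$ and $|X_l|\le C\sqrt\chi$ for $0<l<m$.
\end{itemize}
\end{proposition}

\begin{proof}
If $P$ is a rotation of $P_{m,s/m}$ and $f\in\B(T)$, then $a_n(P\circ f)=a_n(f)+e^{-\tau}a_n(P)$. Hence $W_n(\tau+s)\ge W_n(\tau)+e^{-\tau}(1-e^{-s})$, which is the monotonicity of $D_n$.

For (a), run \eqref{eq:reverse} from $f$ with one constant driving term $\xi$ for which $\Re X(\xi)=\lambda$. At $t=0$ we get $\dot a_n=-2X(\xi)$. So $-k\Re a_n$ increases at the rate $\lambda$ with respect to $\tau$.

For (b) and (c), suppose that $a>0$ and that
\[
 2(a+\delta)-2\Re\Big(aw^{-m}+\sum_{0<l<m}q_lw^{-l}\Big)\ge0\quad\text{on }\partial\D .
\]
By the Fej\'er--Riesz theorem the left side is $|\sum_0^mp_lw^l|^2$, where $\sum|p_l|^2=2(a+\delta)$ and $|p_0p_m|=a$. Therefore $\sum_{0<l<m}|p_l|^2\le2\delta$. With $r_l:=|p_0p_l|+|p_mp_{m-l}|$ it follows that
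\[
 |q_l|\le r_l+2\delta,\qquad \sum r_l^2\le8(a+\delta)\delta .
\]
We apply this to $R$ with $(a,\delta)=(1,\chi)$ and to $Q$ with $(a,\delta)=(e^{-\tau},\eta)$. The bound $\chi\le C$ follows from \eqref{eq:basic} and \eqref{eq:clark}.
\end{proof}

In the next lemma the index $j$ runs through $k+\Z$, and $f^j$ means $z^je^{-jh}$. If $k\notin\Z$, we put $u_0=0$.

\begin{lemma}\label{lem:area}
Let $f\in\B(T)$, $T>0$, and $U(w)=\sum_{0<j\le k}(p_jw^{-j}+\bar p_jw^j)$. Write
\[
 U(f(z))=\sum_{j\ge-k}u_jz^j,\qquad
 \E:=\sum_{0<j\le k}j\Re\big(u_{-j}(\bar u_{-j}-u_j)\big).
\]
\begin{itemize}
\item[(a)] We have $(\Im u_0)^2\le T\E$.
\item[(b)] If $\Re h\le\delta$ in $\D$, then $(\Im u_0)^2+\frac12\sum_{j>0}|u_j-\bar u_{-j}|^2\le\delta\E$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to $\sqrt{f(z^2)}$ and $U(w^2)$ doubles $\E$ and halves $T$ and $\delta$, so we may assume $k\in\Z$. Passing to $f(rz)$ and letting $r\nearrow1$ at the end, we may also assume that $f$ is univalent near $\overline\D$ and that $f(\overline\D)\subset\D$. Put $G:=\D\setminus f(\overline\D)$ and
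\[
 v(z):=\Im u_0+\Im\sum_{j>0}(u_j-\bar u_{-j})z^j .
\]
Then $v=\Im U(f)$ on $\partial\D$. Since $U$ is real on $\partial\D$, Stokes' theorem gives $\int_G|U'|^2=-\pi\sum_jj|u_j|^2$. Hence
\[
 \int_\D|\nabla v|^2+\int_G|\nabla\Im U|^2
 =\pi\sum_{j>0}j|u_j-\bar u_{-j}|^2-\pi\sum_jj|u_j|^2=2\pi\E .
\]
For positive harmonic $\rho$ and smooth real $\phi$ one has $|\nabla\phi|^2\ge\operatorname{div}(\phi^2\nabla\rho/\rho)$. We integrate this over $\D$ with $(\phi,\rho)=(v,\Re h)$, and over $G$ with $(\phi,\rho)=(\Im U,-\log|w|)$. The outer boundary of $G$ contributes nothing, since $\Im U$ vanishes there. We obtain
\[
 2\pi\E\ge\int_0^{2\pi}\frac{v^2}{\Re h}\,\partial_r\big(\Re h+\log|f|\big)\,\dd\theta
 =\int_0^{2\pi}\frac{v^2}{\Re h}\,\dd\theta ,
\]
because $\Re h+\log|f|=\log|z|$. The means of $v$ and $\Re h$ are $\Im u_0$ and $T$. So (a) follows from the Cauchy--Schwarz inequality, and (b) from Parseval's formula.
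\end{proof}

The lemma will be applied in the following coordinates:
\[
 e^{k(h-T)}=1+b(z)=1+\sum_{l\ge1}b_lz^l,\qquad d_l:=b_l-\bar b_{m-l}\quad(0<l<m),
\]
\[
 \Delta:=1-e^{-\tau}-\Re b_m,\qquad \beta:=\tfrac12(1+1/k).
\]
For a sequence or power series, $\|\cdot\|$ denotes the $\ell^2$-norm \emph{over the indices $0<l<m$ only}. For the test function $U_0(w):=e^{-\tau/2}(w^{-k}+w^k)$ we have
\[
 U_0(f)=z^{-k}(1+b)+e^{-\tau}z^k(1+b)^{-1},
\]
and therefore
\begin{equation}\label{eq:E0}
 \E/k=\Delta+\sum_{0<l<k}(1-l/k)\Re(b_l\bar d_l).
\end{equation}

\begin{proposition}\label{pro:threshold}
Define $M_n$ by $m\log M_n:=\sup\{\tau:D_n(\tau)=0\}$. Then \eqref{eq:CT} holds for $M<M_n$ and fails for $M>M_n$. For $0<T<\log M_n$ the only extremal function is $P_{m,T}$.
\end{proposition}

\begin{proof}
The first assertion follows from the monotonicity of $D_n$. Let $f$ be extremal with $T<\log M_n$. Proposition \ref{pro:extremal} gives first $\chi=0$ and then $a_2=\dots=a_m=0$. Thus $\|b\|=0$ and $b_m=-ka_n=1-e^{-\tau}$, so $\E=0$ in \eqref{eq:E0}. By the growth theorem $\Re h$ is bounded. Lemma \ref{lem:area}(b) now gives $U_0(f)=z^{-k}+z^k$, that is, $f=P_{m,T}$.
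\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We first prove \eqref{eq:CT} for functions whose omitted set lies in a thin ring.

\begin{proposition}\label{pro:thin}
There is an absolute constant $\epsilon_0>0$ such that $-k\Re a_n\le1-e^{-\tau}$ for every $f\in\B(T)$ with $k\Re h\le\epsilon_0$ in $\D$.
\end{proposition}

\begin{proof}
Suppose that $0<k\Re h\le\epsilon$ with $\epsilon$ small. Since $|d_l|=|d_{m-l}|$, Lemma \ref{lem:area}(b) and \eqref{eq:E0} give
\begin{equation}\label{eq:dbound}
 \frac{\|d\|^2}{4\epsilon}\le\Delta+\|b\|\,\|d\| .
\end{equation}
The function $H:=k(h-T)$ satisfies $|\Re H|\le\epsilon$. Lemma \ref{lem:fourier}, applied to $H$ and to $-H/k$, yields $\|b-H\|\le C\epsilon\|H\|$ and
\begin{align*}
 b_m&=H_m+\frac12\sum_{0<l<m}H_lH_{m-l}+O(\epsilon\|H\|^2),\\
 -ka_n&=H_m-\frac1{2k}\sum_{0<l<m}H_lH_{m-l}+O(\epsilon\|H\|^2).
\end{align*}
Consequently
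\[
 -ka_n=b_m-\beta\sum_{0<l<m}b_lb_{m-l}+O(\epsilon\|b\|^2).
\]
Moreover $\Re\sum b_lb_{m-l}=\|b\|^2-\frac12\|d\|^2$ and $\frac12\le\beta\le\frac32$. Using \eqref{eq:dbound} and $\|b\|\|d\|\le\frac14\|b\|^2+\|d\|^2$, we find
\[
 1-e^{-\tau}+k\Re a_n\ge\Big(\frac1{4\epsilon}-\frac74\Big)\|d\|^2+\Big(\frac14-C\epsilon\Big)\|b\|^2 .
\]
This is nonnegative for small $\epsilon$.
\end{proof}

Smallness of $\tau$ alone does not imply the hypothesis of Proposition \ref{pro:thin}, since a single slit may have length of order $\sqrt T$. For extremal functions it does.

\begin{proposition}\label{pro:short}
For every $\epsilon>0$ there is $\tau_0>0$ with the following property. If $n\ge2$, $0<\tau\le\tau_0$ and $f$ is extremal, then $f(\D)\supset\{|w|<e^{-\epsilon/n}\}$.
\end{proposition}

\begin{proof}
1) Otherwise there is a sequence of extremal functions $f$, with $\tau\to0$, each of which omits a point of modulus less than $e^{-\epsilon/n}$. We suppress the index of the sequence and pass to subsequences freely.

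By Theorem A the omitted point is joined to some $\xi\in\partial\D$ by a path $\Gamma$ which, apart from $\xi$, lies in the slits. At a point of $\partial\D$ where $Q>0$, the only curve with $Q\,\dd w^2/w^2\le0$ is the circle itself. Hence $Q(\xi)=0$. The entire functions
\[
 q(s):=Q(\xi e^{\iu s/n})
\]
have exponential type at most $1$ and satisfy $0\le q\le C$ on $\R$. So $q(0)=q'(0)=0$ and $|q(s)|\le Ce^{|\Im s|}$, and we may assume that $q\to q_\infty$ locally uniformly. Let $\Hh$ be the upper half-plane. We claim:
\begin{itemize}
\item[(i)] $q_\infty''(0)>0$;
\item[(ii)] each compact subset of $\Hh$ is eventually mapped into $f(\D)$ by $s\mapsto\xi e^{\iu s/n}$.
\end{itemize}
If $n$ is constant, then $f\to\mathrm{id}$ and $Q\to2-w^m-w^{-m}$, and both claims follow. In steps 2) to 4) we assume $n\to\infty$.

\smallskip
2) We have $\Re X(\xi)=\lambda\ge e^{-\tau}$, and $a_n\to0$ by \eqref{eq:basic}. Hence \eqref{eq:clark} implies
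\begin{equation}\label{eq:nodes}
 \lambda\to1,\qquad\int\big(1-\Re(\xi\zeta^{-n})\big)\,\dd\nu_\xi(\zeta)\to0 .
\end{equation}
In particular, $|[z^n]F_\xi|\to2$. Apply Theorem B to the univalent function $F_\xi((1-1/n)z)$. It yields a point $z_0$ with $1-|z_0|\ge1/n$ and
\[
 |F_\xi(z_0)|\ge c\,n^{1/4}(1-|z_0|)^{-3/4}.
\]
On the other hand, $|F_\xi(z)|\le2/(1-|z|)$. Therefore $1-|z_0|\le C/n$ and $|F_\xi(z_0)|\ge cn$.

\smallskip
3) Let $\zeta_0$ be an $n$-th root of $\xi$ nearest to $z_0$, and put
\[
 G(x):=\frac{\iu}{n}F_\xi(\zeta_0e^{\iu x/n})\qquad(x\in\Hh).
\]
Let $\sigma$ be the periodic lift of $\nu_\xi$ to $\R$ under $t\mapsto\zeta_0e^{\iu t/n}$. Periodizing the Poisson kernel gives
\[
 \Im G(x)=\int_\R\frac{2\Im x}{|t-x|^2}\,\dd\sigma(t).
\]
The functions $G$ are locally bounded, so we may assume $G\to G_\infty$, where $|G_\infty(x)|\le2/\Im x$. By step 2), $G_\infty\not\equiv0$. Thus $G_\infty$ is nonconstant, and univalent by Hurwitz's theorem. The decay of $G_\infty$ gives
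\[
 G_\infty(x)=\int_\R\frac{2\,\dd\sigma_\infty(t)}{t-x},
\]
where $\sigma_\infty$ is the vague limit of $\sigma$. By \eqref{eq:nodes} we have $\int(1-\cos t)\,\dd\sigma_\infty=0$, so $\sigma_\infty$ is carried by $2\pi\Z$. Each atom is a simple pole of $G_\infty$, near which $G_\infty|_\Hh$ takes all sufficiently large values in $\Hh$. Univalence therefore leaves room for exactly one atom. After replacing $\zeta_0$ by another root of $\xi$, we have $G_\infty(x)=-2p/x$ with $p>0$.

\smallskip
4) Since $f=\xi(F_\xi-1)/(F_\xi+1)$, it follows that
\[
 f(\zeta_0e^{\iu x/n})=\xi e^{\iu\varphi(x)/n},\qquad \varphi(x)\to x/p\ \text{ locally uniformly in }\Hh .
\]
This gives (ii) by Rouch\'e's theorem. Now fix $s\in\R$ and put $\xi_s:=\xi e^{\iu s/n}$. Then
\[
 \frac{\iu}{n}F_{\xi_s}(\zeta_0e^{\iu x/n})\to\frac{2p}{ps-x},
\]
so the lifts of $\nu_{\xi_s}$ converge vaguely to the mass $p$ at the point $ps$. By \eqref{eq:clark},
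\[
 \tfrac12q(s)=\lambda+a_n-e^T+e^T\int\big(1-\Re(\xi_s\zeta^{-n})\big)\,\dd\nu_{\xi_s}(\zeta).
\]
The integrand is nonnegative and $\lambda+a_n-e^T\to0$. Hence $q_\infty(s)\ge2p(1-\cos ps)$, which gives (i).

\smallskip
5) By (i), the equation $\omega(s)^2=\int_0^s\sqrt{q}$ defines univalent functions $\omega$ in a fixed disk about $0$. They are real on the real axis, satisfy $\omega'(0)>0$, and converge to a univalent function.

Lift $\Gamma$ to the $s$-plane, starting at $0$. Along the lift we have $q\,\dd s^2\ge0$, so $\omega^2$ is real as long as the lift stays in this disk. As the lift lies in $\Hh$, this part of it is contained in $\{\omega\in\iu\R_+\}$. The lift reaches $\Im s>\epsilon$, so it passes through $\omega^{-1}(\iu\varrho)$ for a fixed small $\varrho>0$. These points converge to a point of $\Hh$ and correspond to values omitted by $f$. This contradicts (ii).
\end{proof}

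\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $\tau_0$ from Proposition \ref{pro:short} with $\epsilon=\epsilon_0$, and let $f$ be extremal with $\tau\le\tau_0$. The Schwarz lemma for $f^{-1}$ gives $|f(z)|\ge e^{-\epsilon_0/n}|z|$, so $k\Re h\le\epsilon_0$. By Proposition \ref{pro:thin}, $D_n(\tau)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Each $V_m$ is nondecreasing, and $V_m(\tau)\le\tau$ by \eqref{eq:basic}. The root transform $f(z^l)^{1/l}$ shows that $V_{lm}\ge V_m$. The next lemma passes from one index to all large indices and mixes two functions at the same time.

\begin{lemma}\label{lem:mix}
Let $N\ge1$, $\tau_1,\tau_2\ge0$, $0<p<1$ and $\tau>p\tau_1+(1-p)\tau_2$. Then
\[
 \liminf_{m\to\infty}V_m(\tau)\ge pV_N(\tau_1)+(1-p)V_N(\tau_2).
\]
\end{lemma}

\begin{proof}
1) Let $\mathcal H$ be the set of functions $g$, analytic near $\overline\D$, such that on $\overline\D$ we have $\Re g>0$ and $Ze^{-g(Z)}$ is injective with nonvanishing derivative. This set is open in the norm of $C^1(\overline\D)$. It is invariant under rotations of $Z$ and under addition of imaginary constants.

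If $ze^{-h}\in\B(T)$, then $h(\rho Z)+\delta\in\mathcal H$ for $0\le\rho<1$ and $\delta>0$. So the functions $h$ that attain $V_N(\tau_1)$ and $V_N(\tau_2)$ are approximated by functions $g^1,g^2\in\mathcal H$. These can be joined in $\mathcal H$ by a path through the constants.

Fix $\epsilon>0$ and $r\in\{0,\dots,N-1\}$. Take two disjoint closed arcs of $\partial\D$ whose relative lengths are slightly less than $p$ and $1-p$. Choose a continuous map $\zeta\mapsto H(\cdot,\zeta)$ of $\partial\D$ into $\mathcal H$ which equals $g^1$ on the first arc, equals $g^2$ on the second, and follows the joining path in between. Write
\[
 H(Z,\zeta)=\sum_{j\ge0}c_j(\zeta)Z^j .
\]
Rotating $Z$ by an angle that depends continuously on $\zeta$, we arrange that $c_N(\zeta)\zeta^{-r}\ge0$ on both arcs. If the approximations are close enough, the Fourier coefficients satisfy
\begin{equation}\label{eq:mix}
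 N\Re\hat c_0(0)<\tau,\qquad \frac N2|\hat c_N(r)|>pV_N(\tau_1)+(1-p)V_N(\tau_2)-\epsilon .
\end{equation}
As $\mathcal H$ is open, a further approximation allows us to assume that the sum is finite and that each $c_j$ is a Laurent polynomial. Adding a trigonometric polynomial in $\zeta$ with imaginary values, we make $c_0$ a polynomial with $c_0(0)$ real.

\smallskip
2) For $m=NK+r$ with $K$ large, put $h(z):=H(z^K,z)/K$ and $f:=ze^{-h}$. Then $h$ is a polynomial, $\Re h>0$ on $\overline\D$, and
\[
 h(0)=c_0(0)/K,\qquad h_m=\hat c_N(r)/K .
\]
We show that $f$ is univalent. For $|\zeta|=1$ the curve $\Phi_\zeta(x):=\iu x-H(e^{\iu x},\zeta)$, $x\in\R$, is injective and regular, and $\Phi_\zeta(x+2\pi)=\Phi_\zeta(x)+2\pi\iu$. By compactness there is $\kappa>0$, depending only on $H$, with $|\Phi_\zeta(x)-\Phi_\zeta(x')|\ge\kappa|x-x'|$.

Suppose that $f(\zeta)=f(\zeta')$ with $|\zeta|=|\zeta'|=1$. For suitable arguments $\theta,\theta'$ of these points, this means $\Phi_\zeta(K\theta)=\Phi_{\zeta'}(K\theta')$. Hence
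\[
 \kappa K|\theta-\theta'|\le|\Phi_\zeta(K\theta')-\Phi_{\zeta'}(K\theta')|\le\max_{|Z|=|\zeta|=1}|\partial_\zeta H|\;|\theta-\theta'| .
\]
For large $K$ this forces $\theta=\theta'$. So $f$ is injective on $\partial\D$, and hence univalent in $\D$.

Finally, $mh(0)\to Nc_0(0)<\tau$ and $k|h_m|\to\frac N2|\hat c_N(r)|$. Since there are finitely many $r$, the lemma follows from \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
1) Taking $N=l!$ in Lemma \ref{lem:mix} and letting $l\to\infty$, we get
\[
 V(\tau)\ge\liminf_{m\to\infty}V_m(\tau)\ge pV(\tau_1)+(1-p)V(\tau_2)
 \quad\text{if }\tau>p\tau_1+(1-p)\tau_2 .
\]
The choice $\tau_1=\tau$, $\tau_2=0$, $p\nearrow1$ shows that $V_m\to V$. The case $\tau_2=0$, together with monotonicity and $V(\tau)\le\tau$, shows that $V$ is continuous. The general case then shows that $V$ is concave.

\smallskip
2) Let $T\le1$. Splitting the sum at $j=T^{-1/2}$, we get $\sum_{j\ge1}|h_j|^2\le6T^{3/2}$ from \eqref{eq:basic}. For $x=h-T$ we have $\Re x\ge-T$, hence $|e^{-x}-1+x|\le\frac12e^T|x|^2$. Therefore $|a_n+h_m|\le CT^{3/2}$. For fixed $\tau$ this gives $W_n(\tau)-V_m(\tau)=O(m^{-1/2})$, so $W_n\to V$.

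In particular $V(\tau)-(1-e^{-\tau})=\lim D_n(\tau)$ is nondecreasing. By Theorem \ref{thm:1} it vanishes on $[0,\tau_0]$. Let $\tau_*\ge\tau_0$ be the supremum of its zeros.

\smallskip
3) To bound $\tau_*$, run \eqref{eq:reverse} from the identity with two driving terms $e^{\pm\iu\vartheta(t)}$ and equal weights. Comparing coefficients gives
\[
 \dot h_1=2e^{-t}\cos\vartheta,\qquad \dot h_2=2e^{-2t}\cos2\vartheta-h_1\dot h_1 .
\]
With $\cos\vartheta(t)=\min(e^{t-1},1)$ we find at $t=3$ that $h_1=4e^{-1}-2e^{-3}$ and
\[
 V(6)\ge V_2(6)\ge-h_2=1+2e^{-2}-8e^{-4}+3e^{-6}>1.13 .
\]
If $\tau_*\ge2.85$, concavity would give $V(6)\le1-e^{-2.85}+3.15\,e^{-2.85}<1.125$. Hence $\tau_*<2.85$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

We need two lemmas. The first improves the comparison of $a_n$ with $-h_m$ for extremal functions. Recall that $\chi=\eta+D_n(\tau)$.

\begin{lemma}\label{lem:compare}
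If $n$ is large, $\tau\le3$ and $f$ is extremal, then $k|a_n+h_m|\le Cn^{-1/8}\chi$.
\end{lemma}

\begin{proof}
Put $\alpha(z):=\sum_{0<l<m}a_{l+1}z^l$, and let $\|\alpha\|_1$ be the $\ell^1$-norm of its coefficients. By \eqref{eq:basic} and the Cauchy--Schwarz inequality,
\[
 \|\alpha\|_1\le C\sqrt{(\log n)/n}\le\tfrac12 .
\]
We have $-h_m=a_n+[z^m]\log(1+\alpha)$ and $[z^m]z\alpha'=0$. Hence
\[
 m(a_n+h_m)=[z^m]\Big(z\alpha'\,\frac{\alpha}{1+\alpha}\Big).
\]
Division by $1+\alpha$ increases $\ell^1$- and $\ell^2$-norms at most by the factor $2$. So Proposition \ref{pro:extremal}(b) gives
\[
 m|a_n+h_m|\le C\big(\sqrt\chi\,\|\alpha\|+\chi\|\alpha\|_1\big).
\]
It remains to prove that $\|\alpha\|\le Cn^{-1/8}\sqrt\chi$.

Let $L:=\lfloor n^{1/4}\rfloor$. By Proposition \ref{pro:extremal}, $|a_{l+1}|\le C\sqrt\chi/l$, so the indices $l>L$ contribute at most $C\chi/L$ to $\|\alpha\|^2$. For the remaining indices it suffices to show
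\begin{equation}\label{eq:head}
 n|a_{l+1}|\le CL^2\sqrt\chi\qquad(1\le l\le L).
\end{equation}
We have $X_{m-l}=e^{-(m-l)T}[z^l](1+\alpha)^{n-l}$. By Proposition \ref{pro:extremal}(c) there is an absolute constant $C_1$ with $|[z^l](1+\alpha)^{n-l}|\le C_1\sqrt\chi$. Put $S_l:=n\sum_{0<j<l}|a_{j+1}|$. As long as $S_l\le1$, the binomial expansion gives
\[
 n|a_{l+1}|\le2C_1\sqrt\chi+2S_l^2 .
\]
If $16C_1L^2\sqrt\chi\le1$, induction on $l$ yields $n|a_{l+1}|\le4C_1\sqrt\chi$. Otherwise \eqref{eq:head} follows from the bound $n|a_{l+1}|\le C$ in \eqref{eq:basic}.
\end{proof}

The second lemma says that $P_{m,T}$ is optimal in a neighbourhood of polynomial size, for times reaching beyond $\tau_*$.

\begin{lemma}\label{lem:local}
Let $n$ be large and $\tau_0\le\tau\le3$. If $f\in\B(T)$ and $|a_2|,\dots,|a_m|\le n^{-10}$, then $-k\Re a_n\le1-e^{-\tau}$.
\end{lemma}

\begin{proof}
1) Put $s:=\sum_{0<l<m}|b_l|$. Since $1+b=(\sum_{j\ge1}a_jz^{j-1})^k$, we have $s\le n^{-8}$. We write $O_j$ for $O((ns)^j)$. Expanding $(1+b)^{-1/k}$ gives
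\begin{equation}\label{eq:deficit}
 1-e^{-\tau}+k\Re a_n=\Delta+\beta\Re\sum_{0<l<m}b_lb_{m-l}+O_3 .
\end{equation}

For $0\le l<k$ put $t_l:=1-l/k$ and $\rho_l:=e^{-t_l\tau}$. Let $x_0:=1$ and $x_l:=-d_l/(1-\rho_l)$ for $l>0$. As $1-\rho_l\ge c/n$, we have $\sum_{l>0}|x_l|=O_1$. We apply Lemma \ref{lem:area} with $p_{k-l}=x_le^{-(k-l)T}$, so that
\[
 U(f)=\sum_{0\le l<k}\Big(x_lz^{l-k}(1+b)^{t_l}+\rho_l\bar x_lz^{k-l}(1+b)^{-t_l}\Big).
\]
Here $u_{-k}=1$. Up to errors whose moduli sum to $O_2$, we have
\[
 u_{l-k}=b_l+x_l,\qquad u_{k-l}=b_{m-l}+\rho_l\bar x_l\qquad(0<l<k),
\]
and $u_0=b_k$ if $k\in\Z$. Moreover
\[
 u_k=b_m+e^{-\tau}+\sum_{0<l<k}t_l\big(x_lb_{m-l}-\rho_l\bar x_lb_l\big)+O_3 .
\]
Substituting these into the definition of $\E$ gives
\[
 \E/k=\Delta+\sum_{0<l<k}t_l\Big(\Re(b_l\bar d_l)+2\Re(x_l\bar d_l)+(1-\rho_l)|x_l|^2\Big)+O_3 .
\]
By Lemma \ref{lem:area}(a) and the choice of $x_l$,
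\begin{equation}\label{eq:Delta}
 \Delta\ge\frac{|d_k|^2}{2\tau}+\sum_{0<l<k}t_l\Big(\frac{|d_l|^2}{1-\rho_l}-\Re(b_l\bar d_l)\Big)+O_3 ,
\end{equation}
where the first term is absent if $k\notin\Z$.

\smallskip
2) Put $y_l:=\frac12(b_l+\bar b_{m-l})$. Then $b_l=y_l+\frac12d_l$ and $\Re(b_lb_{m-l})=|y_l|^2-\frac14|d_l|^2$. Insert \eqref{eq:Delta} into \eqref{eq:deficit} and replace $\beta$ by $\frac12$, at the cost of $O(\|b\|^2/n)$. With $t=t_l$, the pair of indices $l,m-l$ contributes
\[
 \Big|y_l-\frac t2d_l\Big|^2+\Big(\frac t2\coth\frac{t\tau}2-\frac{1+t^2}4\Big)|d_l|^2 .
\]
The index $l=k$ contributes half of the limit of this expression as $t\to0$. From $\tau\le3$ and $x\coth x\ge\sqrt{1+2x^2/3}$ we get
\[
 \frac t2\coth\frac{t\tau}2-\frac{1+t^2}4\ge\frac13\sqrt{1+\frac32t^2}-\frac{1+t^2}4\ge\frac1{40}\qquad(0\le t\le1).
\]
For the last step, note that the middle expression is concave in $t^2$ and check $t=0$ and $t=1$. Altogether,
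\[
 1-e^{-\tau}+k\Re a_n\ge(c-C/n)\|b\|^2-C(ns)^3 .
\]
Since $s^2\le n\|b\|^2$, we have $(ns)^3\le n^{-4}\|b\|^2$. So the right side is nonnegative for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
1) If $\tau>\tau_*$, then $D_n(\tau)>0$ for large $n$ by Theorem \ref{thm:2}. Hence $\limsup m\log M_n\le\tau_*$. If $\tau_0=\tau_*$, Theorem \ref{thm:1} finishes the proof. Otherwise fix $\tau_0\le\tau_1<\tau_2<\tau_*$.

\smallskip
2) Let $f$ be extremal with $\tau\le\tau_*$. Then $k|h_m|\le V(\tau)=1-e^{-\tau}$, so Lemma \ref{lem:compare} gives $D_n(\tau)\le Cn^{-1/8}(\eta+D_n(\tau))$. For large $n$, Proposition \ref{pro:extremal}(a) turns this into
\[
 D_n'(\tau)\ge\eta\ge c\,n^{1/8}D_n(\tau)\qquad\text{for almost every }\tau\in(0,\tau_*).
\]
If $D_n(\tau_2)>0$, then $\log D_n$ is nondecreasing on $[\tau_2,\tau_*]$, and its increment is at least the integral of its derivative. Since $D_n(\tau_*)\le C$, we obtain in any case
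\[
 D_n(\tau_2)\le C\exp\big(-c(\tau_*-\tau_2)n^{1/8}\big).
\]

3) By monotonicity there is $\tau\in(\tau_1,\tau_2)$ with $D_n'(\tau)\le D_n(\tau_2)/(\tau_2-\tau_1)$. For an extremal function at this $\tau$, the quantity $\chi\le D_n'(\tau)+D_n(\tau_2)$ tends to zero faster than every power of $1/n$. By Proposition \ref{pro:extremal}(b), $|a_2|,\dots,|a_m|\le n^{-10}$ for large $n$. Lemma \ref{lem:local} now gives $D_n(\tau)=0$, so $m\log M_n\ge\tau_1$. Letting $\tau_1\nearrow\tau_*$ proves the theorem.
\end{proof}

\section*{Appendix}

As before, $\|\cdot\|$ is the $\ell^2$-norm of the coefficients with indices $0<l<m$. The constants below do not depend on $m$.

\begin{lemma}\label{lem:fourier}
Let $H=\sum_{l\ge1}H_lz^l$ be analytic in $\D$ with $|\Re H|\le\epsilon\le1$. Then
\[
 \|e^H-1-H\|\le C\epsilon\|H\|,\qquad
 \big|[z^m]\big(e^H-1-H-\tfrac12H^2\big)\big|\le C\epsilon\|H\|^2 .
\]
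\end{lemma}

\begin{proof}
For real $s>0$ the numbers $\phi_s(l):=\max(1-|l|/s,0)$ are the Fourier coefficients of a nonnegative kernel with mean $1$. Put
\[
 A:=\sum_{l\ge1}\big(2\phi_m(l)-\phi_k(l)\big)H_lz^l,\qquad B:=\sum_{l\ge1}\phi_k(l-m)H_lz^l .
\]
The functions $\Re A$ and $B$ arise from $\Re H$ and $2\Re H$ by convolution, so $|\Re A|\le3\epsilon$ and $|B|\le2\epsilon$. Also $\|A\|_{L^2}\le\|H\|$ and $\|B\|\le\|H\|$, where $L^p$ refers to normalized arc length on $\partial\D$. Since $A(0)=0$, the theorem of M.~Riesz on conjugate functions gives
\[
 \|A\|_{L^4}^2\le C\epsilon\|H\|,\qquad \|A\|_{L^3}^3\le C\epsilon\|H\|^2 .
\]
As $\Re A$ is bounded, $|e^A-\sum_{j<J}A^j/j!|\le C|A|^J$ for $J=1,2,3$.

Modulo $z^{m+1}$ we have $H\equiv A+B$. We also have $B^2\equiv0$, because $B$ contains only powers greater than $m/2$. Hence
\begin{align*}
 e^H-1-H&\equiv(e^A-1-A)+B(e^A-1),\\
 e^H-1-H-\tfrac12H^2&\equiv\big(e^A-1-A-\tfrac12A^2\big)+B(e^A-1-A).
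\end{align*}
Both terms on the right of the first line have $L^2$-norm at most $C\epsilon\|H\|$. In the second line, the first term has $L^1$-norm at most $C\epsilon\|H\|^2$. The $m$-th coefficient of the second term is at most $\|B\|\,\|e^A-1-A\|_{L^2}\le C\epsilon\|H\|^2$, since both factors vanish at $0$.
\end{proof}

\end{document}
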